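\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\inv}{^{-1}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Homology of BLD-elliptic spaces via duality]{Poincar\'e duality and sharp homological boundedness of BLD-elliptic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the local index, we observe that a compact, geodesic, oriented cohomology $n$-manifold $X$ which receives a BLD-map from $\R^n$ satisfies Poincar\'e duality over $\R$. The rescaling argument known from the smooth theory then embeds the real cohomology algebra of $X$ into $\bigwedge^*\R^n$.

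This gives a short proof of the homological boundedness theorem of Pankka and Soultanis, with the optimal bound $\binom nk$ in degree $k$.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give a short proof, with the optimal constant, of a theorem of Pankka and Soultanis. Their result \cite[Theorem 1.1]{PS} says that \emph{the Betti numbers of a compact, geodesic, locally Lipschitz contractible, oriented cohomology manifold receiving an $L$-BLD map from $\R^n$ are bounded in terms of $n$ and $L$.} It is a metric counterpart of the theorem of Bonk and Heinonen \cite{BH} on quasiregularly elliptic manifolds. In the smooth setting the optimal bound is due to Prywes \cite{Pr}, and it is asked in \cite{PS} whether his method extends to metric spaces.

Recall that an \emph{$L$-BLD map}, $L\ge1$, is a continuous, discrete and open map $f$ such that
\[
L\inv\ell(\gamma)\le \ell(f\circ\gamma)\le L\,\ell(\gamma)
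\]
for all paths $\gamma$ in its domain, where $\ell$ denotes length.

\begin{theorem}\label{thm:main}
Let $X$ be an oriented cohomology $n$-manifold which is compact, geodesic and locally Lipschitz contractible. If there is a BLD-map $f\colon\R^n\to X$, then
\[
\dim H_k(X)\le\binom nk,\qquad k=0,\ldots,n.
\]
\end{theorem}

As in \cite{PS}, $H_k(X)$ is the homology of the complex of normal metric currents on $X$. Cohomology manifolds are defined in Section \ref{sec:manifolds}. The bound does not involve $L$, and a flat torus attains it in every degree.

We deduce Theorem \ref{thm:main} from the following statement on the \v Cech cohomology algebra $H^*(X)$ with real coefficients. It requires no contractibility assumption.

\begin{theorem}\label{thm:embedding}
Let $X$ be a compact and geodesic oriented cohomology $n$-manifold, and suppose there is a BLD-map $f\colon\R^n\to X$. Then there is an injective homomorphism of graded algebras $H^*(X)\to\ext^*\R^n$.
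\end{theorem}

\subsection*{Poincar\'e duality for BLD-elliptic spaces}

The cohomology manifolds of \cite{PS} are required to resemble $\R^n$ only in degrees $n-1$ and higher, and they need not satisfy Poincar\'e duality. For example, the suspension of $S^2\times S^2$ is such a $5$-manifold, and it has $H^2=0$ and $H^3\cong\R^2$. The key point of our proof is the following.
\begin{itemize}
\item[]\emph{The map $f$ itself forces the local real cohomology of $X$ to vanish in all degrees below $n$, and so $X$ satisfies Poincar\'e duality.}
\end{itemize}
By duality, an algebra homomorphism $H^*(X)\to\ext^*\R^n$ is injective as soon as it is non-zero in degree $n$. To produce one, we pull back smooth forms by Lipschitz maps $\R^n\to X\to\R^N$, rescale, pass to a weak limit, and evaluate at a point.

The proof in \cite{PS} rests on polylipschitz forms, the pull-back of metric currents, equidistribution estimates, a filling inequality and compactness in the flat norm. None of these is needed here, and no result of \cite{PS} is used.

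\subsection*{Earlier work}

For closed Riemannian manifolds, Theorem \ref{thm:embedding} follows from the theorem of Berdnikov, Guth and Manin \cite[Theorem 2.3]{BGM}, and also from that of Heikkil\"a and Pankka \cite{HP}. The rescaling argument in Section \ref{sec:proof} comes from these papers and their predecessors \cite{Pr,BM}. It is closest to the version given by Manin and Prywes \cite[Section 2]{MP}.

Summation over fibers with the local index as a weight is the push-forward of functions in \cite{PS}. Its use as a transfer in cohomology is classical for orbit maps and ramified coverings; see \cite[Section II.19]{Br} and \cite{Sm}. Lemma \ref{lem:divcurl} is a standard case of compensated compactness \cite{RRT}, and Section \ref{sec:currents} is a dual form of an argument of Mitsuishi \cite{Mi}. Our contribution is to notice that the transfer supplies the missing duality, and that the smooth argument then runs on $X$ with no analysis on the metric space.

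\medskip\noindent
Section \ref{sec:BLD} lists the facts on BLD-maps that we quote. Duality is proved in Section \ref{sec:duality}, and forms are discussed in Section \ref{sec:forms}. Section \ref{sec:currents} compares current homology with cohomology, and Section \ref{sec:proof} proves the two theorems.

\section{Preliminaries on BLD-maps}\label{sec:BLD}

We write $H^*$ and $H^*_c$ for sheaf cohomology with closed and compact supports, respectively. On our spaces it agrees with \v Cech and Alexander--Spanier cohomology. Coefficients are real unless indicated. For open sets $V'\subset V$, the map $H_c^k(V')\to H^k_c(V)$ is extension by zero. A \emph{domain} is a non-empty connected open set, and balls are open.

\subsection{Oriented cohomology manifolds}\label{sec:manifolds}

We use the definition of \cite{PS}, which follows Heinonen and Rickman \cite{HR}. An \emph{oriented cohomology $n$-manifold} is a separable, locally compact space $X$ of finite covering dimension with these properties. First, $H^n_c(X;\Z)\cong\Z$, and $H^k_c(V;\Z)=0$ for all open $V\subset X$ and $k>n$. Second, each point $y$ has arbitrarily small open neighborhoods $V$ such that $H^{n-1}_c(V;\Z)=0$, $H^n_c(V;\Z)\cong\Z$, and $H^n_c(W;\Z)\to H^n_c(V;\Z)$ is onto for all open $W$ with $y\in W\subset V$.

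\medskip\noindent
\emph{Except in Section \ref{sec:currents}, $X$ is a compact and geodesic oriented cohomology $n$-manifold, and $f\colon\R^n\to X$ is an $L$-BLD map.}

\medskip
For $n=1$ the space $X$ is a circle \cite[Section V.16]{Br} and Theorem \ref{thm:embedding} is trivial, so the reader may assume $n\ge2$.

\subsection{Orientation and local index}

We need three standard facts from the degree theory of discrete open maps; see V\"ais\"al\"a \cite{Va} and \cite[Sections 2 and 3]{HR}.
\begin{itemize}
\item[(D1)] For each domain $V\subset X$, the map $H^n_c(V)\to H^n(X)\cong\R$ is an isomorphism. (This holds over $\Z$, where it defines the induced orientation of $V$, and hence over $\R$ by the universal coefficient theorem.)
\item[(D2)] For a suitable orientation of $X$, the local index $i_f(x)$ is a positive integer for all $x\in\R^n$. The local index is multiplicative under composition.
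\item[(D3)] For each ball $B\subset\R^n$, the function
\[
y\mapsto\sum_{x\in B\cap f\inv(y)}i_f(x)
\]
is locally constant on $X\setminus f(\partial B)$. (It is the local degree of $f$ on $B$.)
\end{itemize}

\begin{remark}\label{rem:injective}
The map $f$ is injective on some ball. Indeed, the sets
\[
\{x\in\R^n : B(x,1/m)\cap f\inv(f(x))=\{x\}\},\qquad m=1,2,\ldots,
\]
are closed since $f$ is open, and they cover $\R^n$ since $f$ is discrete. By Baire's theorem, one of them contains a ball. In particular, $X$ contains an open copy of $\R^n$, so the requirement that $X$ have dimension $n$ is no restriction.
\end{remark}

\subsection{Images of balls}

Lifting geodesics shows that
\begin{equation}\label{eq:LQ}
B(f(x),r/L)\subset f(B(x,r))\subset B(f(x),Lr)
\end{equation}
for all $x\in\R^n$ and $r>0$. This holds for $L$-BLD maps between any complete, locally compact length spaces; see Luisto \cite[Theorem 1.1]{Lu}. Thus $f$ is $L$-Lipschitz, and it maps every ball of radius larger than $L\diam X$ onto $X$.

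\section{Poincar\'e duality for BLD-elliptic spaces}\label{sec:duality}

\begin{proposition}\label{prop:duality}
The algebra $H^*(X)$ is finite dimensional, and the cup product
\[
H^k(X)\times H^{n-k}(X)\to H^n(X)\cong\R
\]
is a perfect pairing for each $k$.
\end{proposition}

We will verify the hypotheses of the classical duality theorem for generalized manifolds; see Borel \cite{Bo} and Bredon \cite[Sections V.9 and V.10]{Br}.

\begin{theorem}[Poincar\'e duality]\label{thm:PD}
Let $Y$ be a compact, connected and locally connected metric space of finite covering dimension. Assume that
\begin{itemize}
\item[(a)] $H^n_c(V)\to H^n(Y)\cong\R$ is an isomorphism for each domain $V\subset Y$, and
\item[(b)] each open neighborhood $V_0$ of each point $y\in Y$ contains an open neighborhood $V'$ of $y$ such that $H^k_c(V')\to H^k_c(V_0)$ is zero for all $k\ne n$.
\end{itemize}
Then $H^*(Y)$ is finite dimensional, and the cup product $H^k(Y)\times H^{n-k}(Y)\to H^n(Y)$ is a perfect pairing for each $k$.
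\end{theorem}

In the terminology of \cite{Br}, conditions (a) and (b) make $Y$ an orientable homology $n$-manifold over $\R$, because the Borel--Moore homology of an open set $V$ is the dual of $H^*_c(V)$. For $X$, condition (a) is (D1). Condition (b) comes from the following lemma.

\begin{lemma}\label{lem:transfer}
Let $B\subset\R^n$ be a ball, let $V\subset X\setminus f(\partial B)$ be a domain which meets $f(B)$, and let $U=B\cap f\inv V$. Then $f|_U\colon U\to V$ is proper, and $f^*\colon H^k_c(V)\to H^k_c(U)$ is injective for each $k$.
\end{lemma}

\begin{proof}
Since $U=\overline B\cap f\inv V$, the map $f|_U$ is proper and has finite fibers. Let $\cF=(f|_U)_*\R$ be the sheaf on $V$ whose sections over $O$ are the locally constant functions on $U\cap f\inv O$. By the Vietoris mapping theorem \cite[Section II.11]{Br}, we have $H^k_c(U)=H^k_c(V;\cF)$, and $f^*$ is induced by the sheaf homomorphism $\R\to\cF$, $s\mapsto s\circ f$. It suffices to show that this homomorphism has a left inverse.

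For $s\in\cF(O)$ and $y\in O$, set
\[
f_\#s(y)=\sum_{x\in U\cap f\inv(y)}i_f(x)s(x).
\]
We claim that $f_\#s$ is locally constant. Let $U\cap f\inv(y)=\{x_1,\ldots,x_m\}$, and choose balls $B_l\ni x_l$ whose closures are disjoint and lie in $U\cap f\inv O$. The point $y$ is not in the compact set $f(\overline B\setminus\bigcup_lB_l)$. Hence, for $y'$ near $y$,
\[
f_\#s(y')=\sum_{l=1}^m s(x_l)\sum_{x\in B_l\cap f\inv(y')}i_f(x).
\]
The inner sums are constant near $y$ by (D3), which proves the claim.

Thus $f_\#\colon\cF\to\R$ is a sheaf homomorphism. The composition $\R\to\cF\to\R$ is multiplication by $f_\#1$, which is a positive constant by (D2), because $V$ is connected and meets $f(B)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:duality}]
We check condition (b). Let $V_0$ be an open neighborhood of $y\in X$. Choose a point $x\in f\inv(y)$, a ball $B\ni x$ with $\overline B\cap f\inv(y)=\{x\}$, and a domain $V$ with $y\in V\subset V_0\setminus f(\partial B)$. Let $U=B\cap f\inv V$, and take a ball $B'$ with $x\in B'\subset U$. Then $V'=V\setminus f(\overline B\setminus B')$ is an open neighborhood of $y$, and $U'=U\cap f\inv V'$ is contained in $B'$. In the commutative diagram
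\[
\begin{CD}
H^k_c(V') @>>> H^k_c(V)\\
@V{f^*}VV @VV{f^*}V\\
H^k_c(U') @>>> H^k_c(U)
\end{CD}
\]
the lower arrow factors through $H^k_c(B')$, which vanishes for $k\ne n$. The right arrow is injective by Lemma \ref{lem:transfer}. So the upper arrow is zero for $k\ne n$, and (b) follows.
\end{proof}

\section{The pull-back of differential forms by BLD-maps}\label{sec:forms}

\subsection{A map to the sphere}

The next lemma provides a class of degree $n$ which survives rescaling.

\begin{lemma}\label{lem:sphere}
There is a Lipschitz surjection $p\colon X\to S^n$ such that the Jacobian $J$ of $p\circ f$ satisfies
\[
\liminf_{R\to\infty}\frac1{R^n}\int_{[0,R]^n}J\,dx>0.
\]
\end{lemma}

\begin{proof}
By Remark \ref{rem:injective}, there is a ball $B=B(x_0,r)$ such that $f$ is injective on $B(x_0,(2L^2+1)r)$. Let $W=f(B)$ and $\psi=(f|_B)\inv\colon W\to B$. Given $x,x'\in B$ and $t$ with $L\,d(f(x),f(x'))<t<2L^2r$, the ball $B(x,t)$ contains a preimage of $f(x')$ by \eqref{eq:LQ}. By injectivity, this preimage is $x'$. Thus $\psi$ is $L$-Lipschitz.

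The Lipschitz map $\psi\circ f\colon f\inv W\to B$ has positive local index everywhere, by (D2) and the identity $f\circ(\psi\circ f)=f$. Where its differential exists and is invertible, the index is the sign of the Jacobian. Hence $\psi\circ f$ has non-negative Jacobian almost everywhere.

Let $q\colon B\to S^n$ be a smooth surjection which has non-negative Jacobian and takes a constant value $s_0$ outside a compact set $K\subset B$. Define $p=q\circ\psi$ on $W$ and $p=s_0$ on $X\setminus f(K)$. Then $p$ is locally Lipschitz, hence Lipschitz, and $J\ge0$ almost everywhere. Each cube $Q$ of side $a=3L\diam X$ is mapped onto $X$ by $f$, and so onto $S^n$ by $p\circ f$. The area formula gives $\int_QJ\,dx\ge\mathcal H^n(S^n)$. Since $[0,R]^n$ contains $\lfloor R/a\rfloor^n$ such cubes with disjoint interiors, the claim follows.
\end{proof}

\subsection{Forms on $X$}

Let $\varphi_1,\ldots,\varphi_{n+1}$ be the coordinate functions of $p\colon X\to S^n\subset\R^{n+1}$. Let $\varphi_{n+2},\varphi_{n+3},\ldots$ be the distance functions from the points of a countable dense subset of $X$. Put
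\[
\Phi_N=(\varphi_1,\ldots,\varphi_N)\colon X\to\R^N,\qquad K_N=\Phi_N(X).
\]
These functions separate points, so the compact space $X$ is the inverse limit of the sets $K_N$ under the coordinate projections. Let $\Omega^*(K_N)$ be the algebra of germs along $K_N$ of smooth differential forms on $\R^N$, and set
\[
\cA^*=\varinjlim_N\Omega^*(K_N).
\]
By de Rham's theorem and the continuity of \v Cech cohomology \cite[Sections II.10 and II.14]{Br}, we have isomorphisms of graded algebras
\begin{equation}\label{eq:deRham}
H^*(\cA^*,d)\cong\varinjlim_N\ \varinjlim_{G\supset K_N}H^*_{\mathrm{dR}}(G)\cong\varinjlim_N H^*(K_N)\cong H^*(X),
\end{equation}
where $G$ runs over the open neighborhoods of $K_N$ in $\R^N$.

For $\omega\in\Omega^*(K_N)$, define
\[
f^*\omega=(\Phi_N\circ f)^*\omega\in L^\infty(\R^n;\ext^*\R^n).
\]
This form is bounded because $\Phi_N\circ f$ is Lipschitz and $K_N$ is compact. The definition is compatible with the projections, so $f^*$ is an algebra homomorphism on $\cA^*$. Mollifying $\Phi_N\circ f$ shows that $df^*\omega=f^*d\omega$ in the sense of distributions.

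Finally, let $\sigma\in\Omega^n(K_{n+1})$ be the pull-back of the volume form of $S^n=K_{n+1}$ by the radial projection. Then $\sigma$ is closed, and
\begin{equation}\label{eq:sigma}
f^*\sigma=J\,dx_1\wedge\cdots\wedge dx_n.
\end{equation}

\subsection{Weak limits of closed forms}

\begin{lemma}\label{lem:divcurl}
Suppose that $\alpha_j\to\alpha$ and $\beta_j\to\beta$ weakly$^*$ in $L^\infty(\R^n;\ext^*\R^n)$, and that $d\alpha_j=d\beta_j=0$ in the sense of distributions. Then $\alpha_j\wedge\beta_j\to\alpha\wedge\beta$ weakly$^*$.
\end{lemma}

\begin{proof}
We may assume that the forms are homogeneous. Both sequences are bounded, so it suffices to test against a smooth compactly supported form $\eta$. Let $\rho_\varepsilon$ be a standard mollifier supported in $B(0,\varepsilon)$. Cartan's formula, applied to translations, gives
\[
\rho_\varepsilon*\alpha_j-\alpha_j=d\tau_j,\qquad
\tau_j(x)=\int_{\R^n}\rho_\varepsilon(v)\int_0^1\iota_v\alpha_j(x+tv)\,dt\,dv,
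\]
and $\|\tau_j\|_\infty\le\varepsilon\|\alpha_j\|_\infty$. Since $\beta_j$ is closed, integration by parts (justified by mollifying $\beta_j$) yields
\[
\left|\int(\rho_\varepsilon*\alpha_j-\alpha_j)\wedge\beta_j\wedge\eta\right|=\left|\int\tau_j\wedge\beta_j\wedge d\eta\right|\le C\varepsilon,
\]
with $C$ independent of $j$ and $\varepsilon$. For fixed $\varepsilon$, we have $\rho_\varepsilon*\alpha_j\to\rho_\varepsilon*\alpha$ pointwise and boundedly, hence in $L^1(\spt\eta)$. Therefore
\[
\limsup_{j\to\infty}\left|\int\alpha_j\wedge\beta_j\wedge\eta-\int(\rho_\varepsilon*\alpha)\wedge\beta\wedge\eta\right|\le C\varepsilon.
\]
Now let $\varepsilon\to0$.
\end{proof}

\section{Homology of normal metric currents}\label{sec:currents}

A metric space is \emph{locally Lipschitz contractible} if each neighborhood $V$ of each point contains a neighborhood $V'$ of that point for which there is a Lipschitz homotopy $h\colon[0,1]\times V'\to V$ from the inclusion $h_0$ to a constant map $h_1$. This assumption enters only through the following comparison, which is essentially due to Mitsuishi \cite{Mi}. We include a proof for completeness.

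\begin{proposition}\label{prop:currents}
If $X$ is a compact, locally Lipschitz contractible metric space, then $\Hom(H_k(X),\R)\cong H^k(X)$ for each $k$.
\end{proposition}

\begin{proof}
For an open set $V\subset X$, let $N_k(V)$ be the space of normal $k$-currents \cite{AK} with compact support in $V$, and let $\cS^k(V)=\Hom(N_k(V),\R)$ be its algebraic dual. We show that $\cS^*$, with the differential $s\mapsto s\circ\partial$, is a flabby resolution of the constant sheaf $\R$. Then $H^*(X)$ is the cohomology of the complex $\cS^*(X)$, which is the claim.

If $V=\bigcup_iV_i$, then each $T\in N_k(V)$ is a finite sum $\sum_iT\lfloor\chi_i$ with $T\lfloor\chi_i\in N_k(V_i)$, where $(\chi_i)$ is a Lipschitz partition of unity near $\spt T$ subordinate to the cover. Hence compatible functionals $s_i\in\cS^k(V_i)$ have the unique common extension $T\mapsto\sum_is_i(T\lfloor\chi_i)$. Passing to the product of two partitions shows that this does not depend on $(\chi_i)$. Thus $\cS^k$ is a sheaf. It is flabby because linear functionals extend from $N_k(V)$ to $N_k(X)$.

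The maps $c\mapsto(T\mapsto c\,T(1))$ embed the sheaf $\R$ into the cocycles of $\cS^0$. To check exactness, let $h\colon[0,1]\times V'\to V$ be a Lipschitz contraction to a point $y$. The operator $PT=h_*([0,1]\times T)$ maps $N_k(V')$ to $N_{k+1}(V)$ and satisfies the homotopy formula
\[
(h_1)_*T-T=\partial PT+P\partial T;
\]
see \cite[Theorem 2.9]{We}. Here $(h_1)_*T=0$ for $k\ge1$, whereas $(h_1)_*T=T(1)\delta_y$ and $\partial T=0$ for $k=0$. So the restriction to $V'$ of a cocycle $s\in\cS^k(V)$ is the coboundary of $-s\circ P$ if $k\ge1$, and is the constant $s(\delta_y)$ if $k=0$.
\end{proof}

\section{Proof of the sharp non-smooth Bonk--Heinonen theorem}\label{sec:proof}

For $\alpha\in L^\infty(\R^n;\ext^*\R^n)$ and $R>0$, let $\alpha_R$ be the form whose coefficients at $x$ are those of $\alpha$ at $Rx$. Then
\[
\|\alpha_R\|_\infty=\|\alpha\|_\infty,\qquad(\alpha\wedge\beta)_R=\alpha_R\wedge\beta_R,\qquad d(\alpha_R)=R\,(d\alpha)_R.
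\]

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
We identify $H^*(X)$ with the cohomology of $\cA^*$ by \eqref{eq:deRham}. If $\omega=d\tau$ in $\cA^*$, then the forms
\[
(f^*\omega)_R=R\inv d\big((f^*\tau)_R\big)
\]
are uniformly bounded and tend to zero as distributions when $R\to\infty$. So they tend to zero weakly$^*$.

By Proposition \ref{prop:duality}, finitely many closed forms $\omega_1,\ldots,\omega_m\in\cA^*$ represent a basis of $H^*(X)$. Choose $R_j\to\infty$ so that each sequence $(f^*\omega_i)_{R_j}$ converges weakly$^*$. Every closed form is a linear combination of the $\omega_i$ plus an exact form. Hence the weak$^*$ limit
\[
\Psi[\omega]=\lim_{j\to\infty}(f^*\omega)_{R_j}
\]
exists for every closed $\omega\in\cA^*$ and depends only on its class. By Lemma \ref{lem:divcurl},
\[
\Psi\colon H^*(X)\to L^\infty(\R^n;\ext^*\R^n)
\]
is a homomorphism of graded algebras. By \eqref{eq:sigma} and Lemma \ref{lem:sphere},
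\[
\int_{[0,1]^n}\Psi[\sigma]=\lim_{j\to\infty}\frac1{R_j^n}\int_{[0,R_j]^n}J\,dx>0.
\]

Fix pointwise representatives of the forms $\Psi[\omega_i]$ and extend linearly. Multiplicativity amounts to finitely many identities between basis elements. So, for almost every $x$, the map $\Psi_x\colon a\mapsto\Psi(a)(x)$ is a homomorphism of graded algebras $H^*(X)\to\ext^*\R^n$. Choose such a point $x$ with $\Psi_x[\sigma]\ne0$.

Let $a\in H^k(X)$ be non-zero. By Proposition \ref{prop:duality}, there is $b\in H^{n-k}(X)$ with $a\smile b=[\sigma]$. Then $\Psi_x(a)\wedge\Psi_x(b)\ne0$, and so $\Psi_x(a)\ne0$. Thus $\Psi_x$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:currents} and Theorem \ref{thm:embedding}, the dual of $H_k(X)$ embeds in $\ext^k\R^n$. Hence $\dim H_k(X)\le\binom nk$.
\end{proof}

\end{document}
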